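# Sharp rate-loss bounds for source coding with distortion and signal side information

Claude

*Autonomous unpublished manuscript*

**Abstract.** Martinian, Wornell and Zamir proved that, for regular sources at high resolution, no rate is lost if the distortion weights are known only to the encoder and the signal side information only to the decoder. For weighted quadratic distortion we determine the worst-case loss over all sources and all resolutions.

- Withholding the weights from the decoder costs at most ½ log₂(4/3) ≈ 0.2075 bit per dimension.
- Withholding the signal side information from the encoder costs at most an explicit constant κ ≈ 0.3886 bit per dimension. This improves Zamir's half-bit bound on the Wyner–Ziv rate loss.
- Neither constant can be lowered.
- Withholding both can cost arbitrarily much. For a scalar weight $Q$, the worst-case loss is the entropy of $\lfloor\log Q\rfloor$, up to an absolute additive constant.

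## 1. Setting and results

Logarithms are natural, and information is in nats unless bits are specified.

Let $X\in\mathbb R^k$ be the source, $W$ the signal side information (in a standard Borel space), and $Q$ a random positive semidefinite $k\times k$ matrix. As in [1], $Q-W-X$ is a Markov chain. The distortion is
$$d(x,y;Q)=(x-y)^{\mathsf T}Q(x-y).$$
The scaled quadratic distortion of [1] is the case $Q=qI$. We assume only that $E|X|^2<\infty$ and $E[X^{\mathsf T}QX]<\infty$.

We study the four single-letter rate-distortion functions below (see [1, 2]). The first subscript says who knows $Q$ and the second who knows $W$: the encoder (e), the decoder (d), or both (b). Each infimum is subject to $E\,d(X,\hat X;Q)\le D$.

| Function | Infimum of | Taken over |
|---|---|---|
| $R_{bb}(D)$ | $I(X;\hat X\mid Q,W)$ | all $\hat X$ |
| $R_{eb}(D)$ | $I(X,Q;\hat X\mid W)$ | all $\hat X$ |
| $R_{bd}(D)$ | $I(X;U\mid Q,W)$ | $U-(X,Q)-W$, $\hat X=g(U,Q,W)$ |
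| $R_{ed}(D)$ | $I(X,Q;U\mid W)$ | $U-(X,Q)-W$, $\hat X=g(U,W)$ |

For $D>0$, the rate losses are $\Delta_\bullet(D)=R_\bullet(D)-R_{bb}(D)$.

### Previous results

Theorem 3 of Martinian, Wornell and Zamir [1] states that $\Delta_{ed}(D)\to0$ as $D\to0$, under regularity conditions that include finite conditional differential entropy. Their finite-resolution bounds (Theorems 9 and 10) involve the Fisher information or the non-Gaussianity of the source, and are infinite for discrete sources. They conjecture that these bounds are loose because they depend on the source.

To my knowledge, the best known constant bounds are the following two.

- For constant $Q$, Zamir [3] proved that the Wyner–Ziv loss is at most ½ bit per dimension for every source.
- For a white Gaussian source without $W$, Harbuzova, Ordentlich and Polyanskiy [4] proved that one codebook comes within 0.11 bit per dimension of the optimum for all matrices $Q$ simultaneously.

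### New results

**Theorem 1 (weights at the encoder only).**

(a) For every $(X,Q,W)$ and every $D>0$,
$$\Delta_{eb}(D)\le \tfrac12E[\operatorname{rank}Q]\log\tfrac43\le\tfrac k2\log\tfrac43 .$$

(b) In dimension $k$, the supremum of $\Delta_{eb}(D)$ over sources, weights and $D$ is at least $\frac k2\log\frac43-1$. For $k=1$ it is at least $\frac34\log3-\log2\approx0.1887$ bit. Both lower bounds hold with $W$ absent, $Q=qI$ finitely valued, and $X$ having a bounded, compactly supported density.

Thus the Gaussian constant of [4] does not extend to general sources, even scalar ones. The optimal constant per dimension is $\frac12\log\frac43$.

**Theorem 2 (signal side information at the decoder only).** Let
$$\kappa=\frac12\min_{t\ge1}\Big(\log t+\frac1t-1+e^{1-t}\Big)\approx0.2694\text{ nat}\approx0.3886\text{ bit}.$$

(a) For every $(X,Q,W)$ and every $D>0$, $\Delta_{bd}(D)\le\kappa k$.

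(b) For every $\varepsilon>0$ and all large $k$, there are a white Gaussian $X\in\mathbb R^k$, side information $W$, and $D>0$ such that $\Delta_{bd}(D)\ge(\kappa-\varepsilon)k$ with $Q=I$.

The case $Q=I$ is the classical Wyner–Ziv problem, so $\kappa$ is the optimal replacement for Zamir's half bit per dimension.

**Theorem 3 (both restrictions).** Let $k=1$, $Q>0$ and $EQ<\infty$. Put $\Lambda(Q)=I(Q;Z/\sqrt Q)$, where $Z$ is an independent standard Gaussian.

(a) For every $(X,W)$ and every $D>0$, $\Delta_{ed}(D)\le\Lambda(Q)+\frac12\log2$.

(b) There is a single pair $(X,W)$, with $X\in[0,1]$, such that for every such $Q$ independent of it,
$$\liminf_{D\to0}\Delta_{ed}(D)\ge\Lambda(Q)-11 .$$

(c) For $K\ge3$, the supremum of $\Delta_{ed}(D)$ over sources, $D$, and weights in $[1,K]$ is $\log\log K+O(1)$. This remains true among sources satisfying the regularity conditions of [1].

We also show that $\Lambda(Q)=H(\lfloor\log Q\rfloor)+O(1)$. So a source-independent bound on $\Delta_{ed}$ exists exactly when $\lfloor\log Q\rfloor$ has finite entropy, which settles the question of source dependence raised in [1, §VI-B]. Parts (b) and (c) also show that the high-resolution theorem of [1] fails without its regularity conditions.

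**Scope.** We treat quadratic distortion, whereas the limit theorem of [1] allows other difference distortions. The constants in Theorems 1 and 2 are optimal as constants valid in all dimensions. We do not determine the exact worst cases for $k=1$.

## 2. Tools

Throughout, $Z$ is a standard Gaussian vector independent of everything else. Other notation is local to each proof. We use these standard results.

- **Donsker–Varadhan (DV).** $E_Pf\le \mathrm{KL}(P\|P_0)+\log E_{P_0}e^f$.
- **Gaussian channel bound.** If $\tilde X\in\mathbb R^k$ is a function of $(X,C)$ and $\tilde V$ is a function of $C$, then
$$I(X;\tilde X+Z\mid C)\le h(\tilde X-\tilde V+Z)-h(Z)\le\tfrac k2\log\big(1+\tfrac1kE|\tilde X-\tilde V|^2\big).\tag{1}$$
- **I-MMSE [5].** If $E|X|^2<\infty$, then $I(X;\sqrt tX+Z)=\frac12\int_0^tE\big|X-E[X\mid\sqrt sX+Z]\big|^2ds$.
- **Conditional entropy power inequality [6].** $e^{2h(X+\sigma Z\mid C)/k}\ge e^{2h(X\mid C)/k}+2\pi e\sigma^2$.
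- **Gaussian Poincaré inequality.** $\operatorname{Var}F(Z)\le E|\nabla F(Z)|^2$.

For $\lambda>0$, let $L_\bullet(\lambda)=\inf_{D>0}[R_\bullet(D)+\lambda D]$. This is the infimum of rate plus $\lambda$ times distortion over admissible schemes. We have
$$\sup_{D>0}\Delta_\bullet(D)=\sup_{\lambda>0}\,[L_\bullet(\lambda)-L_{bb}(\lambda)].\tag{2}$$

The inequality "$\ge$" is immediate. For the converse, suppose $L_\bullet\le L_{bb}+c$. The moment assumption makes $R_{bb}$ finite. For large $\lambda$ we then have $L_\bullet(\lambda)\le R_{bb}(D/2)+\lambda D/2+c<\lambda D$, so $R_\bullet(D)$ is finite too.

By time sharing, $R_\bullet$ is convex, so it has a subgradient $-\lambda\le0$ at $D$. If $\lambda>0$, then $R_\bullet(D)=L_\bullet(\lambda)-\lambda D\le R_{bb}(D)+c$. If $\lambda=0$, then $R_\bullet(D)=\inf R_\bullet=0$. This proves (2).

## 3. Proof of Theorem 1

### 3.1 The upper bound

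We draw the codebook from the source distribution itself, whatever $D$ and the law of $Q$ may be.

The key is the following lemma, a sharp Gaussian form of the covering lemma used in kernel regression [7]. It supplies a feasible point for the dual of the rate-distortion problem [8]. A related Gaussian extremal inequality for self-couplings appears in [9]; we do not use it.

**Lemma 1.** Let $P$ be a probability measure on $\mathbb R^r$, and let $f_P(x)=\int e^{-|x-y|^2}P(dy)$. For every $v\in\mathbb R^r$,
$$\int\frac{e^{-|x-v|^2}}{f_P(x)}\,P(dx)\le\Big(\frac43\Big)^{r/2}.$$

*Proof.* By translation, take $v=0$. In $L^2(\mathbb R^r)$ define
$$\phi_x(z)=(4/\pi)^{r/4}e^{-2|x-z|^2},\qquad \psi(z)=\big(4/(3\sqrt\pi)\big)^{r/2}e^{-2|z|^2/3}.$$
Gaussian integration gives
$$\langle\phi_x,\phi_y\rangle=e^{-|x-y|^2},\qquad\langle\phi_x,\psi\rangle=e^{-|x|^2/2},\qquad\|\psi\|^2=(4/3)^{r/2}.$$
For $\delta>0$ put
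$$w(x)=\mathbf 1\{f_P(x)\ge\delta\}\frac{e^{-|x|^2/2}}{f_P(x)},\qquad T=\int w^2f_P\,dP<\infty,\qquad\Phi=\int w(x)\phi_x\,P(dx).$$
Then $\langle\Phi,\psi\rangle=T$. Since $w(x)w(y)\le\frac12(w(x)^2+w(y)^2)$,
$$\|\Phi\|^2=\iint w(x)w(y)e^{-|x-y|^2}P(dx)P(dy)\le T.$$
Cauchy–Schwarz gives $T^2\le T(4/3)^{r/2}$. Let $\delta\downarrow0$ and use monotone convergence. ∎

Fix $\lambda>0$ and set
$$F=F(X,Q,W)=\int e^{-\lambda d(X,y;Q)}P_{X|W}(dy\mid W).$$
Given $(X,Q,W)$, draw $\hat X$ with density $e^{-\lambda d(X,\cdot\,;Q)}/F$ relative to $P_{X|W}$. The information $I(X,Q;\hat X\mid W)$ is at most the mean divergence of this law from $P_{X|W}$. Hence
$$L_{eb}(\lambda)\le I(X,Q;\hat X\mid W)+\lambda E\,d(X,\hat X;Q)\le-E\log F.$$

Now let $V$ be any reproduction with finite distortion, and condition on $(Q,W)$. By the Markov property, $X$ has law $P_{X|W}$. Apply Lemma 1 to the image of this law under $(\lambda Q)^{1/2}$, inside the range of $Q$. It shows that $e^{-\lambda d(X,V;Q)}/F$ has mean at most $(4/3)^{\operatorname{rank}Q/2}$ under the product of the conditional laws of $X$ and $V$. Applying DV and averaging over $(Q,W)$ gives
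$$-E\log F\le I(X;V\mid Q,W)+\lambda E\,d(X,V;Q)+\tfrac12E[\operatorname{rank}Q]\log\tfrac43 .$$
Take the infimum over $V$ and use (2). This proves (a).

### 3.2 The lower bound

For a compactly supported probability measure $\mu$ on $\mathbb R^k$, write
$$G(\mu)=-\int\log f_\mu\,d\mu,\qquad\sigma^2(\mu)=\int|x|^2d\mu.$$

**Lemma 2.** The supremum in Theorem 1(b) is at least $G(\mu)-\sigma^2(\mu)$.

The construction repeats $\mu$ at many scales. To serve the fine scales, a codebook must imitate $\mu$ at the coarse ones.

*Proof.* Both $G$ and $\sigma^2$ change by $o(1)$ when $\mu$ is rounded to a fine grid. So assume that $\mu$ has finite support $\mathcal A$, smallest mass $\alpha>0$, and entropy $H$.

Take independent variables $X_1,\dots,X_n\sim\mu$, $V$ uniform on the unit ball, and $J$ uniform on $\{1,\dots,n\}$. Put
$$X=\sum_{i=1}^n\varepsilon^iX_i+\varepsilon^{n+1}V,\qquad Q=\varepsilon^{-2J}I.$$
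Below, $o(1)$ refers to $\varepsilon\to0$. The reproduction $\sum_{i<J}\varepsilon^iX_i$ shows that
$$L_{bb}(1)\le\tfrac{n-1}2H+\sigma^2(\mu)+o(1).\tag{3}$$

Consider any reproduction $\hat X$, with law $\nu_0$. Fix $\eta>0$ and let $\nu=(\nu_0+\eta P_X)/(1+\eta)$. By DV, applied conditionally on $(X,Q)$,
$$I(X,Q;\hat X)+Ed\ \ge\ -E\log\int e^{-\varepsilon^{-2J}|X-y|^2}\nu(dy)-\log(1+\eta).\tag{4}$$

For $u\in\mathcal A^j$, let $B_u$ be the ball with centre $\sum_{i\le j}\varepsilon^iu_i$ and radius $\varepsilon^{j+1/2}$. For the empty word let $B_\emptyset=\mathbb R^k$. Write $X^j=(X_1,\dots,X_j)$.

For small $\varepsilon$, the balls $B_{uz}$, $z\in\mathcal A$, are disjoint subsets of $B_u$. Also $X$ lies within $O(\varepsilon^{j+1})$ of the centre of $B_{X^j}$. In particular $\nu(B_u)\ge\eta\alpha^n/(1+\eta)$ for every $u$. Define
$$p_j(z)=\nu(B_{X^{j-1}z})/\nu(B_{X^{j-1}}),\qquad z\in\mathcal A,$$
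and complete $p_j$ to a probability vector with one extra symbol. Let $T_j$ be its total variation distance from $\mu$, and let $e_j=E\,\mathrm{KL}(\mu\|p_j)$. Pinsker's inequality and the independence of $X_i$ from $p_i$ give
$$ET_j\le\sqrt{e_j/2},\qquad -E\log\nu(B_{X^{j-1}})=\sum_{i<j}(H+e_i).$$

When $J=j$, the integrand in (4) is $o(1)$ outside $B_{X^{j-1}}$. It equals $e^{-|X_j-z|^2}+o(1)$ on $B_{X^{j-1}z}$, and it is at most $1$ everywhere. So, uniformly in $\nu_0$, the integral is at most
$$\nu(B_{X^{j-1}})\big(\min\{1,f_\mu(X_j)+T_j\}+o(1)\big).$$
Since $f_\mu\ge\alpha$ on $\mathcal A$, we have $-\log(f_\mu(X_j)+T_j)\ge-\log f_\mu(X_j)-T_j/\alpha$. Use this for $j<n$, and bound the minimum by $1$ for $j=n$. The first term on the right of (4) is then at least
$$\frac{n-1}2H+\frac1n\sum_{j<n}\Big[G(\mu)+(n-j)e_j-\frac{\sqrt{e_j/2}}\alpha\Big]-o(1).$$
Minimizing over $e_j$ shows that each bracket is at least $G(\mu)-1/(8\alpha^2(n-j))$. With (3), this gives
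$$L_{eb}(1)-L_{bb}(1)\ge\Big(1-\frac1n\Big)G(\mu)-\sigma^2(\mu)-\frac{1+\log n}{8\alpha^2n}-\log(1+\eta)-o(1).$$
Let $\varepsilon\to0$, then $\eta\to0$ and $n\to\infty$, and use (2). ∎

For $k=1$, take $\mu$ uniform on $\{\pm a\}$ with $4a^2=\log3$. Then $f_\mu=2/3$ on the support, so $G-\sigma^2=\frac34\log3-\log2$.

For $k\ge4$, take $\mu$ uniform on the sphere of radius $\sigma$, where $\sigma^2=(k-3)/3$. On that sphere,
$$f_\mu=e^{-2\sigma^2}c_k\int_{-1}^1e^{(k-3)\chi(t)}dt,\qquad\chi(t)=\tfrac23t+\tfrac12\log(1-t^2),$$
where $c_k=\Gamma(\frac k2)/(\sqrt\pi\,\Gamma(\frac{k-1}2))\le\sqrt{(k-1)/(2\pi)}$. Since $\chi'(\frac12)=0$ and $\chi''\le-1$,
$$\chi(t)\le\tfrac13-\tfrac12\log\tfrac43-\tfrac12(t-\tfrac12)^2.$$
Integrating this bound gives
$$G-\sigma^2\ge\frac{k-3}2\log\frac43-\frac12\log\frac{k-1}{k-3}\ge\frac k2\log\frac43-1.$$
For $k\le3$ the last expression is negative, so the bound is trivial. This proves (b). ∎

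## 4. Proof of Theorem 2

### 4.1 The upper bound

Zamir [3] uses one additive Gaussian test channel. We use the whole family, with optimal decoding, and link its members by I-MMSE. That relation was applied to additive test channels at low rate in [10].

Fix $\lambda>0$. Put $\tilde X=(2\lambda Q)^{1/2}X$ and $U_t=\sqrt t\tilde X+Z$, and let
$$I(t)=I(X;U_t\mid Q,W),\qquad M(t)=E\big|\tilde X-E[\tilde X\mid U_t,Q,W]\big|^2\le k/t.$$
The decoder $E[X\mid U_t,Q,W]$ has $\lambda Ed=M(t)/2$. Hence $L:=L_{bd}(\lambda)$ satisfies $L\le I(t)+M(t)/2$ for all $t>0$.

By I-MMSE, applied conditionally on $(Q,W)$, we have $I(t)=\frac12\int_0^tM$. So $L-I-I'\le0$ almost everywhere, and $e^t(L-I(t))$ is nonincreasing. Since $L-I(1)\le k/2$,
$$L\le I(t)+\tfrac k2e^{1-t}\qquad(t\ge1).\tag{5}$$

Let $V$ be any reproduction, and put $\delta=2\lambda E\,d(X,V;Q)/k$. The chain rule and (1), with $C=(V,Q,W)$, give
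$$I(t)\le I(X;V\mid Q,W)+\tfrac k2\log(1+t\delta).$$
Also $\log(1+t\delta)\le\log t+1/t+\delta-1$. Substituting into (5),
$$L\le I(X;V\mid Q,W)+\lambda E\,d(X,V;Q)+\tfrac k2\big(\log t+\tfrac1t-1+e^{1-t}\big).$$
Optimize over $V$ and $t$, and use (2). This proves (a).

### 4.2 The extremal side information

The side information will be a random Gaussian tree code. Such hierarchies go back to Derrida [11], and their estimation-error curves are studied in [12, 13]. We choose the branching numbers to make (5) tight, and then prove a converse for every auxiliary variable $U$. Throughout, $Q=I$ and $\lambda=\frac12$.

The minimum defining $\kappa$ is attained at some $t_*>1$ with $e^{1-t_*}=(t_*-1)/t_*^2$. Numerically, $t_*\approx2.417$. For $a\ge0$, define $m(a)\in(0,1]$ by
$$1/m+\log m-1=a.$$
This function is continuous and decreasing, with $m(0)=1$. At $a_*=t_*/(t_*-1)$ it equals $e^{1-t_*}$.

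Fix an integer $n>a_*$ and put $\tau=a_*/n<1$. Define
$$c=m(\tau)-\log(\tau m(\tau)),\qquad\rho(a)=c+\log m(a)-m(a),\qquad r(a)=\rho(a)+\log a.$$
Direct calculation gives
$$\rho'=-m,\qquad r(\tau)=0,\qquad r'=1/a-m>0,\qquad c-r(a_*)-1/a_*=2\kappa.\tag{6}$$
Write $a_j=j\tau$, and let $m_j,\rho_j,r_j$ be the values of these functions at $a_j$.

Build a rooted tree with levels $1,\dots,n$ as follows.

- Each vertex at level $j<n$ has $\lceil e^{k(r_{j+1}-r_j)/2}\rceil$ children.
- The root has label $0\in\mathbb R^k$.
- A child of a level-$j$ vertex has its parent's label plus an independent $\mathcal N(0,(a_j^{-1}-a_{j+1}^{-1})I)$ vector.

The number $N_j$ of vertices at level $j$ satisfies $\log N_j=kr_j/2+O(n)$.

Let $W$ be the labelled tree. Choose a uniformly random root-to-leaf path, with labels $Y_1,\dots,Y_n$. Let $X$ be $Y_n$ plus an independent $\mathcal N(0,I/a_n)$ vector. Then $X\sim\mathcal N(0,I/\tau)$, and $X$ given $Y_j$ is $\mathcal N(Y_j,I/a_j)$.

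From now on, $o(1)$ refers to $k\to\infty$ with $n$ fixed, uniformly over all schemes. The reproduction $Y_n$ gives
$$\tfrac2kL_{bb}(\tfrac12)\le r(a_*)+1/a_*+o(1).$$
By (2) and (6), it remains to prove that
$$\tfrac2kL_{bd}(\tfrac12)\ge c-\omega_n-o(1),\qquad\text{where }\omega_n\to0\text{ as }n\to\infty.\tag{7}$$

### 4.3 Proof of (7)

Let $U$ be the output of any channel with input $X$, and let $\hat X=g(U,W)$. We may assume $I(X;U\mid W)<\infty$. Then $I(X;U)\le I(X;U\mid W)+I(X;Y_n)<\infty$. So the conditional densities $p(\cdot\mid\cdot)$ of $X$ used below exist and have integrable logarithms.

**Step 1: a formula for the rate.** We claim that
$$\Big|I(X;U\mid W)-E\min_{j\le n}\log\frac{N_j\,p(X\mid U,Y_j)}{p(X\mid Y_j)}\Big|\le\log n.\tag{8}$$

Let $\ell,\ell_j,\ell_W$ be the densities of $U$ given $X$, $Y_j$, $W$ respectively, relative to $P_U$ and evaluated at $U$. Put $\ell_*=\max_j\ell_j/N_j$. By Bayes' rule, the two terms in (8) are $E\log(\ell/\ell_W)$ and $E\log(\ell/\ell_*)$. By Jensen's inequality, it suffices to show that $E[\ell_W/\ell_*]\le n$ and $E[\ell_*/\ell_W]\le n$.

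For the first bound, note that $\ell_W$ is the average of $\ell_n(U\mid y)$ over the leaf labels $y$. Condition on the chosen path, its labels, $X$ and $U$. A leaf whose last ancestor on the path is at level $j$ contributes $\ell_j$ in conditional mean. Such leaves form a fraction at most $1/N_j$ of all leaves. So the conditional mean of $\ell_W$ is at most $\sum_j\ell_j/N_j\le n\ell_*$.

For the second bound, $\ell_j/N_j$ is at most the average of $\ell_j(U\mid y)$ over the level-$j$ labels $y$. Given $W$, this average is a probability density in $U$, while $U$ has density $\ell_W$. Hence $E[\ell_j/(N_j\ell_W)]\le1$. Summing over $j$ proves (8).

**Step 2: concentration.** Let $S_1$ be constant, and let $S_j=X+Z/\sqrt{(j-1)\tau}$ for $2\le j\le n+1$. Define functions of $(X,U)$ by
$$\eta_j=-\tfrac2kE[\log p(X\mid U,S_j)\mid X,U]-\log(2\pi e).$$
For $j\ge2$, the gradient of $\log p(X\mid U,S_j)$ with respect to $Z$ is
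$$\sqrt{(j-1)\tau}\,\big(X-E[X\mid U,S_j]\big).$$
Its mean square is at most $k$, by comparison with the estimator $S_j$. By the Poincaré inequality, $\log p(X\mid U,S_j)$ is within $\sqrt k$, in $L^1$, of its conditional mean given $(X,U)$. The Gaussian log-density $\log p(X\mid Y_j)$ is likewise within $\sqrt k$ of $-\frac k2\log(2\pi e/a_j)$.

Let $T$ be $X$ plus a fresh $\mathcal N(0,I/\tau)$ vector. As observations of $X$, the variable $Y_j$ is equivalent to $S_j$, and the pair $(Y_j,T)$ is equivalent to $S_{j+1}$, since Gaussian precisions add. Put
$$A=\min_{j\le n}(\rho_j-\eta_j),\qquad B=\min_{j\le n}(\rho_j-\eta_{j+1}).$$
Applying (8) to $U$ and to $(U,T)$ gives
$$\tfrac2kI(X;U\mid W)=EA+o(1),\qquad\tfrac2kI(X;U,T\mid W)=EB+o(1).$$
By (1), $I(X;T\mid U,W)\le\frac\tau2E|X-\hat X|^2$. So $\frac1kE|X-\hat X|^2\ge E(B-A)/\tau-o(1)$, and therefore
$$\tfrac2k\Big[I(X;U\mid W)+\tfrac12E|X-\hat X|^2\Big]\ge E\Gamma-o(1),\qquad\Gamma:=B+(1-\tau)\frac{B-A}\tau.\tag{9}$$

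**Step 3: entropy power.** Let $J$ be the first index attaining the minimum in $B$. It is a function of $(X,U)$. Fix $j$ with $\pi_j=P(J=j)>0$, and let bars denote expectations given $J=j$. Put
$$\epsilon_j=\frac1{k\pi_j},\qquad y_i=\tfrac2kh(X\mid U,S_i,J=j)-\log(2\pi e).$$
On $\{J=j\}$ we have $p(X\mid U,S_i,J=j)=p(X\mid U,S_i)/P(J=j\mid U,S_i)$. Since $0\le-s\log s\le1/e$ on $[0,1]$, it follows that
$$y_i\le\bar\eta_i\le y_i+\epsilon_j.$$

The Gaussian noises remain independent of $(X,U)$ given $J=j$, and $S_{j+1}$ is equivalent to $(S_j,T)$. Given $J=j$, and with $C=(U,S_j)$, we have
$$h(X\mid C,T)=h(X\mid C)+h(T-X)-h(T\mid C).$$
The entropy power inequality for $h(T\mid C)$ then yields $e^{-y_{j+1}}\ge e^{-y_j}+\tau$. Write $y=y_{j+1}$. Then $1-\tau e^y\ge e^{y-y_j}\ge1+y-y_j$, so
$$\bar\eta_j-\bar\eta_{j+1}\ge\tau e^y-\epsilon_j.\tag{10}$$

**Step 4: comparing neighbouring levels.** On $\{J=j\}$ we have $B=\rho_j-\eta_{j+1}$. We record four inequalities, with implied constants depending only on $n$.

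1. $\bar B\ge\rho_j-y-\epsilon_j$.
2. Since $A\le\rho_j-\eta_j$, (10) gives $(\bar B-\bar A)/\tau\ge e^y-O(\epsilon_j)$.
3. If $j<n$, then $A\le\rho_{j+1}-\eta_{j+1}$. Hence $(B-A)/\tau\ge(\rho_j-\rho_{j+1})/\tau\ge m_{j+1}$.
4. If $j>1$, then $B\le\rho_{j-1}-\eta_j$. Hence $\eta_j-\eta_{j+1}\le\rho_{j-1}-\rho_j\le\tau m_{j-1}$, and (10) gives $y\le\log m_{j-1}+O(\epsilon_j)$.

The function $y\mapsto-y+(1-\tau)e^y$ has minimum $1+\log(1-\tau)$. It decreases on $(-\infty,0]$ and has slope at least $-1$ everywhere. Use inequalities 1, 2 when $j=1$; inequalities 1, 3, 4 when $1<j<n$; and inequalities 1, 2, 4 when $j=n$. This gives
$$\bar\Gamma+O(\epsilon_j)\ge\begin{cases}\rho_1+1+\log(1-\tau),&j=1,\\ \rho_j-\log m_{j-1}+(1-\tau)m_{j+1},&1<j<n,\\ \rho_n-\log m_{n-1}+(1-\tau)m_{n-1},&j=n.\end{cases}$$

Recall that $\rho_j=c+\log m_j-m_j$ and $m(0)=1$. Both $m$ and $\log m$ are uniformly continuous on $[0,a_*]$. So every right-hand side is at least $c-\omega_n$, where $\omega_n$ depends only on $n$ and tends to $0$.

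Finally, $\sum_j\pi_j\epsilon_j\le n/k$. Averaging over $j$ and using (9) proves (7), and hence (b). ∎

## 5. Proof of Theorem 3

### 5.1 The upper bound

Take $\hat X=U=X+\sqrt{D/Q}\,Z$, which has distortion $D$. Its rate is $I(Q;U\mid W)+I(X;U\mid Q,W)$. Since $I(Q;X\mid W)=0$,
$$I(Q;U\mid W)\le I(Q;U\mid X,W)\le I(Q,X,W;Z/\sqrt Q)=\Lambda(Q).$$
For any reproduction $V$ with distortion at most $D$, the chain rule and (1) give, as in [3],
$$I(X;U\mid Q,W)\le I(X;V\mid Q,W)+\tfrac12\log2.$$
This proves (a).

We next estimate $\Lambda$. Suppose that $N$ is a discrete function of $Q$, and that each value of $N$ confines $Q$ to an interval $[s,\beta s]$. Given that value, $Z/\sqrt Q$ has variance at most $1/s$. Given $Q$ as well, it is Gaussian with variance at least $1/(\beta s)$. Therefore
$$\Lambda(Q)\le H(N)+\tfrac12\log\beta.\tag{11}$$

In particular, $\Lambda(Q)\le H(\lfloor\log Q\rfloor)+\frac12$. Conversely, $\lfloor\log(Q/Z^2)\rfloor$ is a function of $Z/\sqrt Q$. Its difference from $\lfloor\log Q\rfloor$ has mean absolute value at most $1+E|\log Z^2|$, and hence bounded entropy. So $\Lambda(Q)=H(\lfloor\log Q\rfloor)+O(1)$.

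### 5.2 A source that forces the encoder to reveal the weight

Let $m\in\mathbb N\cup\{\infty\}$. Let $B=(B_j)_{j\le m}$ be independent fair bits, and let $V$ be independent and uniform on $[0,1]$. Put
$$X=2\sum_{j\le m}B_j3^{-j}+3^{-m}V,$$
omitting the last term when $m=\infty$. Let $S$ be an independent random set containing each index $j\le m$ independently with probability $\frac12$. The side information is $W=(S,(B_j)_{j\in S})$.

Let $Q$ be independent of $(X,W)$, and define
$$N=\min\{n\ge0:Q\le9^nD\}.$$

**Lemma 3.** If $N\le m$ almost surely, then $\Delta_{ed}(D)\ge H(N)-9.7$.

The idea is that the decoder can hide digits it already knows and check whether it can recover them. This tells it approximately how many digits were encoded.

*Proof.* Reproducing the first $N$ digits gives distortion at most $D$. So
$$R_{bb}(D)\le H(B_{\le N}\mid Q,W)=\tfrac12E[N]\log2<\infty.$$
Consider any $(U,g)$ admissible for $R_{ed}(D)$ with finite rate. Note that $S$ is independent of $(X,Q,U)$. Define the excess information
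$$\mathcal E=I(B_{>N};U\mid B_{\le N},Q,W).$$
Since $B$ is a function of $X$ and $Q$ is independent of $W$, the chain rule gives
$$I(X,Q;U\mid W)-R_{bb}(D)\ge I(Q;U,W)+\mathcal E-H(B_{\le N}\mid U,Q,W).\tag{12}$$

**Step 1: the required digits are nearly decoded.** Let $\hat B(U,W)$ be the digit string of a point of the support of $X$ nearest to $g(U,W)$. Let $J$ be the first index at which $\hat B$ and $B$ differ, with $J=\infty$ if there is none.

If $J\le j$, then $|X-g(U,W)|\ge3^{-j}/2$. If $N\ge1$, then $Q>9^{N-1}D$. Markov's inequality applied to the distortion therefore gives
$$P(J\le N-r)\le36\cdot9^{-r}\qquad(r\ge0).\tag{13}$$
So $M=(N-J+1)_+$ has $EM\le1+1+\frac12$. Given $M$ and $(U,Q,W)$, at most $M$ bits of $B_{\le N}$ are unknown. Also $H(M)\le(1+EM)\log2$. Hence
$$H(B_{\le N}\mid U,Q,W)\le6\log2.\tag{14}$$

**Step 2: an estimator of $N$.** For integers $n\le m$ and $1\le l\le n/2$, define test $(n,l)$ as follows. Let $\mathcal I=(n-2l,\,n-l]$, and let $W^{\mathcal I}$ be $W$ with all positions in $\mathcal I$ erased. The test passes if $\hat B(U,W^{\mathcal I})$ agrees with $B$ on $S\cap\mathcal I$.

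Call $n$ *accepted* if all its tests pass; $n=0$ is always accepted. Let $\hat N$ be the supremum of the accepted integers. It is a function of $(U,W)$.

The law of $S\setminus\mathcal I$ is the law of $S$ conditioned on an event of probability $2^{-l}$. Conditioning on $(X,Q,U)$ and then using (13), we get
$$P(\text{test }(N-r,l)\text{ is defined and fails})\le2^lP(J\le N-r-l)\le36\cdot9^{-r}(2/9)^l.$$
Summing over $l\ge1$ gives $P(\hat N<N-r)\le\frac{72}7\,9^{-r}$. Thus
$$E(N-\hat N)_+\le1+1+\tfrac17=\tfrac{15}7.\tag{15}$$

**Step 3: overestimation costs rate.** Let $P$ be the law of $(U,Q,B,S)$. Let $P_0$ be the law obtained by replacing $B_{>N}$ with fresh fair bits. Write $C$ and $C'$ for the revealed and erased bits beyond position $N$, and put $\mathcal F=(B_{\le N},Q,S)$. Then
$$\mathrm{KL}(P\|P_0)=I(C;U\mid\mathcal F)+I(C';U\mid C,\mathcal F).$$
The second term is $\mathcal E$. The first equals $I(C';U\mid\mathcal F)$, because $S$ and its complement have the same law. This is at most $\mathcal E$, because $C$ and $C'$ are independent given $\mathcal F$. So $\mathrm{KL}(P\|P_0)\le2\mathcal E$.

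For $r\ge2$, the block $\mathcal I$ of test $(N+r,\lfloor r/2\rfloor)$ lies beyond $N$. Under $P_0$ and given $Q$, the bits and erasure marks in $\mathcal I$ are independent of $(U,W^{\mathcal I})$. That test therefore passes with probability $(3/4)^{\lfloor r/2\rfloor}$. Hence
$$E_{P_0}e^{(\hat N-N)_+/10}\le\sum_{r\ge0}e^{r/10}(3/4)^{\lfloor r/2\rfloor}=\frac{1+e^{0.1}}{1-\frac34e^{0.2}}<26.$$
By DV,
$$E(\hat N-N)_+\le20\,\mathcal E+10\log26.\tag{16}$$

**Step 4: conclusion.** Since $\sum_{i\in\mathbb Z}e^{-|i|/20}<41$, (15) and (16) give
$$H(N\mid\hat N)\le H(N-\hat N)\le\tfrac1{20}E|N-\hat N|+\log41\le\mathcal E+5.5.$$
So $I(Q;U,W)\ge I(N;\hat N)\ge H(N)-\mathcal E-5.5$. Insert this and (14) into (12). The excess $\mathcal E$ cancels, and $5.5+6\log2<9.7$. ∎

### 5.3 Proof of (b) and (c)

For (b), take $m=\infty$ and put $Q_D=\max(Q,D)$. The variable $N$ is a function of $Q_D$ and determines it to within a factor $9$. By (11), $H(N)\ge\Lambda(Q_D)-\log3$.

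As $D\to0$, the pair $(Q_D,Z/\sqrt{Q_D})$ converges almost surely to $(Q,Z/\sqrt Q)$. Lower semicontinuity of mutual information gives $\liminf\Lambda(Q_D)\ge\Lambda(Q)$. Lemma 3 now proves (b), since $9.7+\log3<11$.

For (c), part (a) and (11) give
$$\Delta_{ed}(D)\le\log(1+\log K)+\tfrac12+\tfrac12\log2.$$
For the lower bound, let $n=\lfloor\log_9K\rfloor$. Take $Q$ uniform on $\{1,9,\dots,9^n\}$, $D=1$ and $m=n+1$. Lemma 3 gives $\Delta_{ed}(1)\ge\log(n+1)-9.7$.

In this example $W$ is finitely valued, and $X$ given $W$ is uniform on a finite union of bounded intervals. So the sufficient regularity conditions (23) of [1] hold. ∎
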